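\documentclass{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{algo}[theo]{Algorithm}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Idealized Adaptive Multilevel Splitting as a coupon collector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Br\'ehier, Leli\`evre and Rousset on Adaptive Multilevel Splitting with exact resampling, where $k$ particles out of $n$ are replaced at each iteration. We show that the algorithm is a coupon collector stopped after a Poisson number of draws. Each draw multiplies the mean of the estimator by $1-1/n$, whatever $k$, and unbiasedness follows. The same one-step formula gives the large $n$ expansions of the variance, of the number of iterations and of the cost. In each of these we correct one coefficient of the 2014 preprint.
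\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a positive random variable $X$ and a threshold $a>0$ for which
\[
p=\PP(X\ge a)
\]
is positive but very small. Plain Monte Carlo needs about $1/(\epsilon^2p)$ samples to estimate $p$ with relative error $\epsilon$. The Adaptive Multilevel Splitting (AMS) algorithm of C\'erou and Guyader~\cite{CG} instead pushes $n$ particles towards $a$, by repeatedly discarding the $k$ lowest and redrawing them above the highest discarded value. It returns an estimator $\hat p^{n,k}$. The setting is called idealized when the new particles are exact, independent samples of the conditional laws $\mathcal L(X\mid X>z)$. Our only other hypothesis is the following.

\begin{hyp}\label{hyp}
The function $t\mapsto\PP(X\le t)$ is continuous on $[0,a)$, and $p>0$.
\end{hyp}

Br\'ehier, Leli\`evre and Rousset~\cite{BLR} obtained two main results in this setting, and we give a new proof of both. The first is that, for all $1\le k<n$ (Theorem~\ref{th:unbiased}),
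\begin{equation}
\boxed{\E[\hat p^{n,k}]=p.}
\end{equation}
The second is an expansion of the cost $\mathbf C^{n,k}$, which is the relative variance times the mean number of samples drawn. With $\ell=-\log p>0$ and $k$ fixed, we prove that, as $n\to\infty$ (Proposition~\ref{prop:var} and Theorem~\ref{th:cost}),
\begin{equation}\label{eq:intro}
\boxed{\frac{\Var(\hat p^{n,k})}{p^2}=\frac{\ell}{n}+\frac{\ell^2+(k-1)\ell}{2n^2}+O(n^{-3}),\qquad
\mathbf C^{n,k}=\ell^2+\ell+\frac{\ell^2+\ell^3}{2n}+O(n^{-3/2}).}
\end{equation}
The second-order terms in~\eqref{eq:intro} differ from those in the May 2014 version of~\cite{BLR}. Section~\ref{sec:compare} shows, on two exactly solvable cases, that the printed terms are in error.

Several proofs precede this one. For $k=1$, Guyader, Hengartner and Matzner-L{\o}ber~\cite{GHM} showed that the number of iterations is a Poisson variable, which makes everything explicit. For general $k$, unbiasedness is obtained in~\cite{BLR} by solving an integral equation built from order statistics. The expansions are then derived from differential equations of order $k$, through their complex characteristic roots and Vandermonde determinants. The same method gives a central limit theorem in~\cite{BGT}, and we know of no other derivation of the second-order terms. Unbiasedness also follows from martingale arguments designed for much more general algorithms, based on filtrations indexed by levels~\cite{BGGLR} or on stochastic calculus for Fleming--Viot systems~\cite{CGR}.

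The proof below has three steps.
\begin{enumerate}[(i)]
\item On a logarithmic scale, we give each particle its own Poisson process, and place it at the first point of that process above the current level.
\item We merge the $n$ processes. The labels of the merged points are independent and uniform, and an iteration ends as soon as $k$ distinct labels have been seen.
\item We compute the effect of one label on the estimator. This involves a single Bernoulli variable.
\end{enumerate}
No equation has to be solved, and the only outside results used are two textbook properties of Poisson processes. The construction also couples all the values of $k$, in such a way that $\hat p^{n,1}$ is a conditional expectation of $\hat p^{n,k}$.

The closest earlier construction is due to Walter~\cite{W}, who represents the case $k=1$ as a superposition of one Poisson process per particle. The logarithmic scale is used in~\cite{CG,GHM,BLR}. Splitting a batch of deletions into single deletions is customary in nested sampling, see~\cite{FHS} and~\cite[Appendix D.2]{YKH}. Letting repeated labels act as idle steps is an instance of uniformization of Markov chains, and step~(iii) is an elementary relative of the martingale properties in~\cite{BGGLR,CGR}. We have not found in the literature the coupon collector representation for $k>1$, or the conditional expectation identity.

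Section~\ref{sec:algo} defines the algorithm and Section~\ref{sec:reduction} carries out steps (i) and (ii). Unbiasedness is proved in Section~\ref{sec:unbiased}. The expansions are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{The Adaptive Multilevel Splitting algorithm}\label{sec:algo}

Fix integers $1\le k<n$. As in~\cite{BLR}, we allow any starting level $x\in[0,a)$, and we set
\[
P(x)=\PP(X\ge a\mid X>x),\qquad \ell=-\log P(x)\in[0,\infty).
\]
The choice $x=0$ gives $P(0)=p$. The case $x=a$, when it makes sense, is trivial: the algorithm stops at once and returns $1=P(a)$.

\begin{algo}\label{algo}
Set $Z^0=x$, and draw $X^0_1,\dots,X^0_n$ independently from $\mathcal L(X\mid X>x)$. For $j=1,2,\dots$, let $Z^j$ be the $k$-th smallest of $X^{j-1}_1,\dots,X^{j-1}_n$.
\begin{itemize}
\item If $Z^j\ge a$, stop and set $J=j-1$.
\item Otherwise, form $X^j$ from $X^{j-1}$ by replacing its $k$ smallest coordinates with new samples which, given the past, are independent with law $\mathcal L(X\mid X>Z^j)$.
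\end{itemize}
The number of iterations is $J^{n,k}(x)=J$, and the output is
\[
\hat p^{n,k}(x)=\Bigl(1-\frac kn\Bigr)^{J}\,\frac{\Card\{i:\ X_i^J\ge a\}}{n}.
\]
\end{algo}

By Assumption~\ref{hyp}, there are almost surely no ties below $a$, so the replacement step is unambiguous. We write $\hat p^{n,k}=\hat p^{n,k}(0)$.

\section{Reduction to a coupon collector and well-posedness}\label{sec:reduction}

\subsection{Reduction to the exponential case}

Let $\mathcal E(1)$ be the exponential law with mean $1$. The \emph{exponential case} is the algorithm with starting level $0$ and target $\ell$, in which a sample drawn at level $z$ is $z$ plus an $\mathcal E(1)$ variable independent of the past.

\begin{lemma}\label{lem:expo}
The pair $(J^{n,k}(x),\hat p^{n,k}(x))$ has the same law as in the exponential case.
\end{lemma}

\begin{proof}
The algorithm uses its samples only through their truncations $\min(\cdot,a)$. We may therefore replace $X$ by $X+V\one_{X\ge a}$, with $V$ independent and uniform on $(0,1)$, and assume that $X$ has no atom.

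The function $\Lambda(y)=-\log\PP(X>y\mid X>x)$ is then non-decreasing, with $\Lambda(x)=0$ and $\Lambda(a)=\ell$. If $z\in[x,a)$ and $Y\sim\mathcal L(X\mid X>z)$, then $e^{-(\Lambda(Y)-\Lambda(z))}$ is the continuous survival function of $Y$ evaluated at $Y$, so it is uniform on $(0,1)$. Thus $\Lambda$ maps a sample drawn at level $z$ to $\Lambda(z)$ plus an $\mathcal E(1)$ variable independent of the past. In particular, the images of the samples are almost surely distinct from each other and from $\ell$. Hence $\Lambda$ preserves every comparison made by the algorithm, and maps a run to a run of the exponential case with the same $J$ and the same output.
\end{proof}

\subsection{The coupon collector}

Let $U_1,U_2,\dots$ be independent labels, uniform on $\{1,\dots,n\}$. A collector starts with an empty set and adds the labels to it one at a time. Whenever the set reaches size $k$, it is immediately emptied. After $m$ draws, let $A_m$ be the set and $N_m$ the number of times it has been emptied. Define
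\[
R_m=\Card\,A_m\in\{0,\dots,k-1\},\qquad
W_m=\Bigl(1-\frac kn\Bigr)^{N_m}\Bigl(1-\frac{R_m}{n}\Bigr)\in(0,1].
\]

\begin{propo}\label{prop:coupon}
Let $M$ be a Poisson variable with mean $n\ell$, independent of the labels. Then $(J^{n,k}(x),\hat p^{n,k}(x))$ has the law of $(N_M,W_M)$. In particular, the algorithm stops almost surely.
\end{propo}

Let $\Pi_1,\dots,\Pi_n$ be independent Poisson processes of rate $1$ on $(0,\infty)$, with joint filtration $(\mathcal F_t)$. The proof uses two standard facts (see~\cite{Ka} and~\cite{Ki}).
\begin{enumerate}[(a)]
\item \emph{Strong Markov property.} If $S$ is a finite stopping time, the processes shifted by $S$ are independent Poisson processes of rate $1$, independent of $\mathcal F_S$.
\item \emph{Superposition.} The union of the $\Pi_i$ is a Poisson process of rate $n$. The indices $i$ of its successive points are independent, uniform on $\{1,\dots,n\}$, and independent of the positions of the points.
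\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:coupon}]
By Lemma~\ref{lem:expo}, we only need to treat the exponential case. Set $Z^0=0$ and, for $j\ge0$,
\[
X_i^j=\text{the first point of $\Pi_i$ in $(Z^j,\infty)$},\qquad
Z^{j+1}=\text{the $k$-th smallest of }X_1^j,\dots,X_n^j.
\]
We first check that this is a run of the algorithm, continued forever. The $X_i^0$ are independent $\mathcal E(1)$ variables. Fix $j\ge1$. The level $Z^j$ is the first time at which $k$ of the processes have had a point after $Z^{j-1}$, so it is a finite stopping time, by induction. The set $K$ of the indices of these $k$ processes is $\mathcal F_{Z^j}$-measurable, and $X_i^j=X_i^{j-1}$ for $i\notin K$, as required.

By (a), the variables $\xi_i=X_i^j-Z^j$, $1\le i\le n$, are independent $\mathcal E(1)$ variables, independent of $\mathcal F_{Z^j}$. An earlier sample $X_i^h$, $h<j$, either has been observed by time $Z^j$, or equals $Z^j+\xi_i$ with $i\notin K$. The past of the run is therefore determined by $\mathcal F_{Z^j}$ and $(\xi_i)_{i\notin K}$. Given this past, the $(\xi_i)_{i\in K}$ are still independent $\mathcal E(1)$ variables, which is the resampling rule.

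Now let $U_m$ be the index of the $m$-th point of the union, and let $M$ be the number of its points below $\ell$. By (b), these have the required joint law. The level $Z^j$ is the point at which the collector's set is emptied for the $j$-th time, so $J=\Card\{j\ge1:Z^j<\ell\}=N_M$. Finally, $X_i^J<\ell$ if and only if $\Pi_i$ has a point in $(Z^J,\ell)$, that is, if and only if $i\in A_M$. The output is thus $W_M$.
\end{proof}

\section{The estimator is unbiased}\label{sec:unbiased}

\begin{theo}\label{th:unbiased}
Under Assumption~\ref{hyp}, for all $1\le k<n$ and $x\in[0,a)$,
\[
\E[\hat p^{n,k}(x)]=P(x).
\]
\end{theo}

\begin{proof}
Put $q=1-1/n$, and let $B_m=\one_{U_{m+1}\notin A_m}$ indicate that the next label is new. A repeated label leaves $W_m$ unchanged. A new label replaces the factor $n-R_m$ in $W_m$ by $n-R_m-1$; this remains true when it empties the set, since then $n-R_m-1=n-k$. Therefore
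\begin{equation}\label{eq:step}
W_{m+1}=W_m\Bigl(1-\frac{B_m}{n-R_m}\Bigr),\qquad
\PP(B_m=1\mid U_1,\dots,U_m)=\frac{n-R_m}{n}.
\end{equation}
It follows that $\E[W_{m+1}\mid U_1,\dots,U_m]=qW_m$, and so $\E[W_m]=q^m$. By Proposition~\ref{prop:coupon},
\[
\E[\hat p^{n,k}(x)]=\E[q^M]=e^{n\ell(q-1)}=e^{-\ell}=P(x).\qedhere
\]
\end{proof}

For $k=1$ one has $W_m=q^m$ exactly. If we use the same $M$ and the same labels for all $k$, the proof thus shows that $\hat p^{n,1}(x)=\E[\hat p^{n,k}(x)\mid M]$. Jensen's inequality gives the following consequence.

\begin{cor}\label{cor:convex}
For all $1\le k<n$ and every convex $\varphi:[0,1]\to\mathbb R$, we have $\E[\varphi(\hat p^{n,1}(x))]\le\E[\varphi(\hat p^{n,k}(x))]$. In particular, for every $n$, the choice $k=1$ minimizes the variance.
\end{cor}

\section{Variance and computational cost: results}\label{sec:results}

\subsection{The cost and its expansion}

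We use the cost model of~\cite{BLR}. One run draws $n+kJ^{n,k}(x)$ samples, and drawing and sorting a sample costs $c_0+c_1\log n$. A relative error $\epsilon$ is reached by averaging $\Var(\hat p^{n,k}(x))/(\epsilon P(x))^2$ independent runs. The mean total cost is then $(c_0+c_1\log n)\,\mathbf C^{n,k}(x)/\epsilon^2$, where
\[
\mathbf C^{n,k}(x)=\frac{\Var(\hat p^{n,k}(x))}{P(x)^2}\,\bigl(n+k\,\E[J^{n,k}(x)]\bigr).
\]
Let also $T^{n,k}(x)=1+\E[J^{n,k}(x)]$ be the mean number of steps, initialization included.

From now on, Assumption~\ref{hyp} holds, $k$ and $x$ are fixed, and $P(x)<1$, so that $\ell>0$. The constants in $O(\cdot)$ depend only on $k$ and $\ell$.

\begin{propo}\label{prop:var}
As $n\to\infty$,
\[
\frac{\Var(\hat p^{n,k}(x))}{P(x)^2}=\frac{\ell}{n}+\frac{\ell^2+(k-1)\ell}{2n^2}+O(n^{-3}).
\]
\end{propo}

\begin{propo}\label{prop:time}
As $n\to\infty$,
\[
T^{n,k}(x)=\ell\Bigl(\frac nk-\frac{k-1}{2k}\Bigr)+\frac{k+1}{2k}+O(n^{-1/2}).
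\]
Equivalently, $n+k\,\E[J^{n,k}(x)]=(1+\ell)\bigl(n-\frac{k-1}{2}\bigr)+O(n^{-1/2})$.
\end{propo}

\begin{theo}\label{th:cost}
As $n\to\infty$,
\[
\mathbf C^{n,k}(x)=\ell^2+\ell+\frac{\ell^2+\ell^3}{2n}+O(n^{-3/2}).
\]
\end{theo}

\begin{proof}
By the two propositions,
\[
\mathbf C^{n,k}(x)=\ell(1+\ell)\Bigl(1+\frac{\ell+k-1}{2n}+O(n^{-2})\Bigr)\Bigl(1-\frac{k-1}{2n}+O(n^{-3/2})\Bigr),
\]
and the terms in $(k-1)/n$ cancel.
\end{proof}

\subsection{Comparison with the printed expansions}\label{sec:compare}

Numbers and formulas quoted here are those of the May 2014 arXiv version of~\cite{BLR}; we have not compared them with the journal version. Three coefficients differ. Nothing in this subsection is used in the proofs.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & printed in~\cite{BLR} & proved here\\ \hline
relative variance, order $n^{-2}$ (Proposition 5.2 there) & $\frac12(k-1)(\ell^2+\ell)$ & $\frac12\bigl(\ell^2+(k-1)\ell\bigr)$\\
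$T^{n,k}$, term free of $n$ and $\ell$ (Proposition 5.3 there) & $\frac{3k-1}{2k}$ & $\frac{k+1}{2k}$\\
cost, order $n^{-1}$ (Theorem 5.4 there) & $(k-1)\ell+\frac12(\ell^2+\ell^3)$ & $\frac12(\ell^2+\ell^3)$
\end{tabular}
\end{center}

Two exact computations confirm the last column. For $k=1$, the relative variance is $e^{\ell/n}-1$, whose coefficient of order $n^{-2}$ is $\ell^2/2$ and not $0$. For $k=2$, in the exponential case, the increments $Z^{j+1}-Z^j$ are independent, each being a sum of two independent exponential variables with rates $n$ and $n-1$. The renewal function $\ell\mapsto\E[J]$ therefore has Laplace transform $n(n-1)/(\lambda^2(\lambda+2n-1))$, which gives
\[
T^{n,2}(x)=1+\frac{n(n-1)}{2n-1}\Bigl(\ell-\frac{1-e^{-(2n-1)\ell}}{2n-1}\Bigr)=\ell\Bigl(\frac n2-\frac14\Bigr)+\frac34+o(1).
\]
The constant is $3/4$ and not $5/4$. The discrepancy comes from a sign in the proof of~\cite[Proposition 6.10]{BLR}, where $1+Q'(0)/(kQ(0))$ should read $1-Q'(0)/(kQ(0))$. It accounts exactly for the extra term $(k-1)\ell$ in the cost.

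The comparison with plain Monte Carlo in~\cite{BLR} uses only the leading term and is unaffected. The optimality of $k=1$ for the variance also stands, by Corollary~\ref{cor:convex}. The cost, however, does not depend on $k$ at order $1/n$, so this expansion does not single out a best value of $k$.

\section{Proof of the variance and cost estimates}\label{sec:proofs}

We work with the collector throughout. Estimates involving the indices $i$ and $m$ are uniform in these indices. We shall use repeatedly that
\begin{equation}\label{eq:moment}
\E\bigl[(1+M/n)^2\bigr]=(1+\ell)^2+\ell/n=O(1).
\end{equation}

\subsection{The average size of the collector's set}

Both expansions rest on the fact that $R_m$ averages to $\kappa=(k-1)/2$.

\begin{lemma}\label{lem:average}
Let $s_m=\sum_{i=0}^{m-1}(\E[R_i]-\kappa)$. Then $|s_m|\le k^2(1+m/n)$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Split $\sum_{i<m}(R_i-\kappa)$ according to the value of $B_i$. Along the indices with $B_i=1$, the value $R_i$ runs cyclically through $0,1,\dots,k-1$. Complete cycles contribute $0$, and the last incomplete one at most $k^2$ in absolute value. Each index with $B_i=0$ contributes at most $k$ in absolute value, and $\PP(B_i=0)\le k/n$ by~\eqref{eq:step}. Taking expectations gives the bound.
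\end{proof}

\subsection{Expansion of the variance}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Let $d_m=\Var(W_m)$. Conditioning on $M$ gives
\begin{equation}\label{eq:total}
\Var(\hat p^{n,k}(x))=\Var(q^M)+\E[d_M]=e^{-2\ell}(e^{\ell/n}-1)+\E[d_M].
\end{equation}
By~\eqref{eq:step}, given $U_1,\dots,U_m$, the variable $W_{m+1}$ has mean $qW_m$ and variance $W_m^2R_m/(n^2(n-R_m))$. Thus $d_{m+1}$ is $q^2d_m$ plus the expectation of this variance. Since $d_0=0$,
\begin{equation}\label{eq:dm}
d_m=\frac1{n^2}\sum_{i=0}^{m-1}q^{2(m-1-i)}\,\E\Bigl[\frac{W_i^2R_i}{n-R_i}\Bigr].
\end{equation}
As $W_i\le1$ and $R_i<k$, this shows that $d_m=O(m/n^3)$. Hence, for $i<m$,
\[
\E|W_i^2-q^{2i}|\le2\,\E|W_i-q^i|\le2\sqrt{d_i}=O\bigl(n^{-1}\sqrt{m/n}\bigr).
\]
Since also $R_i/(n-R_i)=R_i/n+O(n^{-2})$, the expectation in~\eqref{eq:dm} equals $q^{2i}\,\E[R_i]/n+O(n^{-2}(1+m/n))$. Summing over $i<m$ and using Lemma~\ref{lem:average}, we get
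\[
d_m=\frac{\kappa}{n^3}\,m\,q^{2(m-1)}+O\bigl(n^{-3}(1+m/n)^2\bigr).
\]
Now $\E[Mq^{2(M-1)}]=n\ell\,e^{n\ell(q^2-1)}=n\ell\,e^{-2\ell+\ell/n}$. With~\eqref{eq:moment}, this yields $\E[d_M]=e^{-2\ell}\kappa\ell/n^2+O(n^{-3})$. It remains to insert this in~\eqref{eq:total} and to expand $e^{\ell/n}$.
\end{proof}

\subsection{Expansion of the number of iterations}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
Counting the new labels gives $kN_m+R_m=\sum_{i<m}B_i$. Moreover $\E[B_i]=1-\E[R_i]/n$ and $\E[R_m]=\kappa+s_{m+1}-s_m$. Therefore
\[
k\,\E[N_m]=m-\frac{\kappa m+s_m}{n}-\kappa-(s_{m+1}-s_m).
\]
We average this over the law of $M$. By Lemma~\ref{lem:average}, $\E[s_M]/n=O(1/n)$. For the last term we use the Poisson relation $\PP(M=m-1)=\frac{m}{n\ell}\PP(M=m)$, familiar from the Chen--Stein method, and then the Cauchy--Schwarz inequality:
\[
\bigl|\E[s_{M+1}-s_M]\bigr|=\Bigl|\E\Bigl[\Bigl(\frac{M}{n\ell}-1\Bigr)s_M\Bigr]\Bigr|\le\Bigl(\frac{\E[s_M^2]}{n\ell}\Bigr)^{1/2}=O(n^{-1/2}),
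\]
by Lemma~\ref{lem:average} and~\eqref{eq:moment}. Hence $k\,\E[J^{n,k}(x)]=n\ell-\kappa\ell-\kappa+O(n^{-1/2})$, which is the claim.
\end{proof}

\end{document}
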